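\documentclass{amsart}

\title[Sharp cancellation for 4-manifolds]{The sharp cancellation bound for 4-manifolds\\ with virtually abelian fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ka}{\mathfrak{a}}
\newcommand{\kj}{\mathfrak{j}}
\newcommand{\km}{\mathfrak{m}}
\newcommand{\kn}{\mathfrak{n}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\kq}{\mathfrak{q}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\Ext}{{\textstyle\bigwedge}}
\newcommand{\ol}{\overline}
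\newcommand{\x}{\times}
\newcommand{\homeo}{\approx}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\begin{abstract}
Let $X$ be a compact connected topological 4-manifold whose fundamental group contains $\Z^n$ with finite index.
How many $S^2\x S^2$ summands must $X$ have in order to be determined by its stable homeomorphism type?

We show that $\max\{2,\lceil n/2\rceil+1\}$ summands suffice and that, for every $n$, no smaller number does.
In particular, this number replaces $n+2$ in Khan's bound on the stabilization needed to make stably homeomorphic manifolds homeomorphic.
For that problem it is within one of optimal when $n\geq5$.

The last section contains the examples.
It also produces stably homeomorphic closed 4-manifolds, with larger fundamental groups, that require arbitrarily many stabilizations.
\end{abstract}

\maketitle

\section{Introduction}

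Let $X$ be a compact connected topological 4-manifold, possibly nonorientable and possibly with boundary.
Write
\[
X_r := X\# r(S^2\x S^2).
\]
We call $Y$ \textbf{stably homeomorphic} to $X$ if $X_r\homeo Y_r$ for some $r$, the same on both sides.
The cancellation problem asks when the added summands can be removed.

Hambleton and Kreck \cite[Theorem B]{HK} removed them when $X$ is closed and oriented, has finite fundamental group, and already has one $S^2\x S^2$ summand.
Suppose instead that $\pi_1(X)$ is \textbf{virtually abelian of rank $n$}, that is, it contains $\Z^n$ with finite index.
Khan \cite[Corollary 2.4]{Khan} proved that stable homeomorphism then implies $X_{n+2}\homeo Y_{n+2}$.
Crowley and Sixt \cite[Theorem 1.1]{CS} treated infinite polycyclic-by-finite groups of Hirsch length $n$, using $n+3$ summands.
See \cite{Hambleton,KNV} for related bounds.

Much less has been known in the other direction.
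Crowley and Sixt record that they know no failure of cancellation in the presence of one hyperbolic plane \cite[\S1.2]{CS}.
Nicholson \cite{Nicholson} lists the corresponding question for closed smooth 4-manifolds as open.
The members of the recent infinite family of Hofmann--Nicholson \cite{HN} become diffeomorphic after one stabilization.

We determine the exact number of summands in each rank, which is about half of the known bound.
The saving occurs because a simple $\Z[\pi]$-module has degree at least two, or differs from its dual, except over a locus of dimension at most one.
In either case one hyperbolic plane over $\Z[\pi]$ does the work of two.

\section{Cancellation in half the rank}

\subsection{Statement of results}

Put
\[
\kappa(n):=\max\{2,\ \lceil n/2\rceil+1\}.
\]

\begin{thm}\label{ThmMain}
Let $X$ be a compact connected topological 4-manifold whose fundamental group is virtually abelian of rank $n$.
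Suppose $X\homeo X'\#\kappa(n)(S^2\x S^2)$ for some $X'$.
Then every manifold stably homeomorphic to $X$ is homeomorphic to $X$.
\end{thm}

Applying this to $X_{\kappa(n)}$ improves Khan's bound for every infinite virtually abelian group.

\begin{cor}\label{CorMain}
Let $X$ be a compact connected topological 4-manifold whose fundamental group is virtually abelian of rank $n$.
If $Y$ is stably homeomorphic to $X$, then $X_{\kappa(n)}\homeo Y_{\kappa(n)}$. \qed
\end{cor}

For instance, the three stabilizations used in \cite[\S3]{Khan} for manifolds in the tangential homotopy type of $\mathbf{RP}^4\#\mathbf{RP}^4$ become two.
The next three results are proved in Section~\ref{SecExamples}.

\begin{thm}\label{ThmSharp}
For every $n\geq0$, Theorem~\ref{ThmMain} is false with $\kappa(n)-1$ in place of $\kappa(n)$.
\end{thm}

\begin{thm}\label{ThmTwo}
For every $n\geq5$, there are stably homeomorphic compact orientable 4-manifolds $X$ and $Y$, with fundamental group $\Z^n\x\Z/12$, such that $X_k\not\homeo Y_k$ for all $k<n/2$.
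\end{thm}

\begin{thm}\label{ThmClosed}
For every $k$, there are stably homeomorphic closed orientable topological 4-manifolds $X$ and $Y$ such that $X_k$ and $Y_k$ are not homotopy equivalent.
\end{thm}

The algebra behind Theorem~\ref{ThmMain} is the following, in the terminology of the next subsection.
It should be compared with Bass's theorem \cite[IV:3.4, 3.5]{Bass}, used in \cite{Khan}, which requires $k>d$.

\begin{thm}\label{ThmAlg}
Let $A$ be a ring with involution that is a finite module over a finitely generated central subring of Krull dimension at most $d$.
Let $k\geq2$ and $2k>d$.
Suppose every commutative quotient of $A$ with trivial involution has dimension less than $k$.
Then, for every quadratic module $V$, the group $EU(M)$ is transitive on the hyperbolic vectors of $M=V\perp H^{k+1}$.
\end{thm}

\subsection{Definitions and lemmas}

\begin{defn}
Let $A$ be a ring with involution and $\Lambda:=\{a-\ol a\mid a\in A\}$.
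A \textbf{quadratic module} is a left $A$-module $M$ with a hermitian form $\lambda$, linear in the first variable, and a function $\mu\colon M\to A/\Lambda$ satisfying
\[
\mu(x+y)=\mu(x)+\mu(y)+\lambda(x,y),\quad \mu(ax)=a\mu(x)\ol a,\quad \lambda(x,x)=\mu(x)+\ol{\mu(x)}.
\]
It need not be projective or nonsingular.
A vector $x$ is \textbf{isotropic} if $\mu(x)=0$.
A \textbf{frame} is a sequence of mutually orthogonal isotropic vectors $x_1,\dots,x_r$ having \textbf{duals} $y_j$, meaning $\lambda(x_i,y_j)=\delta_{ij}$.
A frame of length one is a \textbf{hyperbolic vector}.
\end{defn}

A hyperbolic vector $x$ has an isotropic dual: replace a dual $y$ by $y-\ol cx$ with $c\in\mu(y)$.
Let $H^{k+1}$ be the sum of $k+1$ hyperbolic planes, with standard bases $e_i,f_i$ for $0\leq i\leq k$.
We write vectors of $M=V\perp H^{k+1}$ as
\[
x=v+\sum_i a_ie_i+\sum_i b_if_i,
\]
with rows $a,b\in A^{k+1}$.
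A row is \textbf{unimodular} if its entries generate $A$ as a right ideal.

\begin{defn}[{compare \cite[I:5.1]{Bass}}]
For $u\in\{e_i,f_i\}$, a vector $w$ orthogonal to $e_i$ and $f_i$, and $c\in\mu(w)$, the \textbf{transvection} $\sigma_{u,c,w}$ is the isometry
\[
x\longmapsto x+\lambda(x,u)w-\lambda(x,w)u-\lambda(x,u)cu.
\]
These generate the group $EU(M)$.
We write $x\sim y$ for vectors in the same orbit.
\end{defn}

The group $EU(M)$ realizes all elementary column operations on $a$, with the contragredient effect on $b$.
It also contains the \textbf{shears}
\[
a\longmapsto a+b(\gamma-\gamma^*)\qquad\text{and}\qquad b\longmapsto b+a(\gamma-\gamma^*),
\]
where $\gamma\in M_{k+1}(A)$ and $*$ is conjugate transpose.
If $I$ is an involution-invariant ideal, then the generators of $EU(M/IM)$ lift to $EU(M)$.

\begin{lem}\label{LemOrbit}
Let $k\geq1$.
Suppose $x$ is isotropic and $\lambda(x,y)=1$, where either $y\sim e_0$, or $y$ is isotropic and orthogonal to $e_0,f_0$.
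Then $x\sim e_0$.
In particular, $x\sim e_0$ if $a_0=1$ or if $(a_1,\dots,a_k)$ is unimodular.
\end{lem}

\begin{proof}
An isotropic vector $e_i+w+b_if_i$, with $w\perp e_i,f_i$, equals $\sigma_{f_i,-b_i,w}(e_i)$.
The same holds with $e_i$ and $f_i$ exchanged.
The vectors $e_i+e_j$ and $e_i+f_j$, for $i\neq j$, now show that all the $e_i$ and $f_i$ lie in one orbit.
In the first case, move $y$ to $f_0$; then $a_0=1$.
In the second case, $\sigma_{e_0,0,ty}$ changes $a_0$ by $-\ol t$, so again we can make $a_0=1$.
\end{proof}

For a 4-manifold $N$, intersection and self-intersection numbers make
\[
K(N):=\operatorname{Ker}(w_2\colon\pi_2N\to\Z/2)
\]
a quadratic module over $\Z[\pi_1N]$, with involution $\ol g=w_1(g)g^{-1}$.
The second part of the next lemma is a variant of the $s$-cobordism construction in \cite{HK,Khan}.

\begin{lem}\label{LemSurgery}
Let $N$ be a compact connected 4-manifold with virtually abelian fundamental group.
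\begin{enumerate}
\item A frame $x=(x_1,\dots,x_r)$ in $K(N)$ is represented by disjoint framed locally flat spheres whose meridians are null-homotopic in their complement.
Call the result $Y$ of surgery on any such spheres a \textbf{reduction} along $x$.
If the universal cover of $N$ is spin, then $Y_r\homeo N$ and $\pi_2Y\cong x^\perp/\langle x\rangle$.
\item Reductions along hyperbolic vectors $u,u'$ with $\lambda(u,u')=1$ are homeomorphic.
\end{enumerate}
\end{lem}

\begin{proof}
The group is good.
So the sphere embedding theorem \cite{FQ,PRT} applies: spheres with vanishing $\lambda$ and $\mu$ and with framed algebraic duals are homotopic to disjoint embeddings with geometric duals.
Surgery on them preserves $\pi_1$ and has the stated effect on $\pi_2$.
The inverse surgeries are on null-homotopic circles, so they add $S^2$-bundles over $S^2$ as summands.
These bundles are trivial in the spin case.

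For (2), attach 3-handles to $N\x[0,1]$ along $u$ at one end and along $u'$ at the other.
The result is a cobordism between the reductions, a product along $\partial N$, and both ends carry its fundamental group.
Relative to one end it has one 2-handle and one 3-handle, with incidence number $1$ up to a trivial unit.
It is therefore an $s$-cobordism, and a product by \cite[7.1A]{FQ}.
\end{proof}

We also need general position over a base with finite residue fields.
A closely related avoidance theorem is \cite[Theorem 2.1]{GLL}.
A set of negative dimension is empty.

\begin{lem}\label{LemGP}
Let $I$ be an ideal of a finitely generated commutative ring $R$, and let $U=\spec R\setminus V(I)$.
Let $\Sigma_1,\Sigma_2\subseteq\mathbf A^N_U$ be cut out by polynomials of degree at most $\Delta\geq1$.
Suppose every residue field of $U$ has more than $2\Delta^N$ elements.
Then there is $r=(r_1,\dots,r_N)$, with entries in $I$, such that
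\[
\dim\{u\in U\mid r(u)\in\Sigma_i\}\leq\dim\Sigma_i-N\qquad(i=1,2).
\]
\end{lem}

\begin{proof}
It suffices to find $r_N\in I$ such that the hyperplane $T_N=r_N$ contains no irreducible component of $\Sigma_1$ or $\Sigma_2$.
Slicing then lowers both dimensions, and we induct on $N$.

A component whose generic point lies over $\kq\in U$ excludes at most one coset of $I\cap\kq$ in $I$.
If $\kq$ is maximal, the component is a component of a fiber.
By B\'ezout's inequality there are at most $2\Delta^N$ of these over $\kq$.
So, by the Chinese remainder theorem, all exclusions at maximal ideals are avoided on some coset of a finite-index subgroup of $I$.
If $\kq$ is not maximal, then $I\cap\kq$ has infinite index in $I$.
By B.~H.~Neumann's covering lemma, finitely many cosets of infinite index cannot cover a coset of finite index.
\end{proof}

We shall use this together with the following inequality.
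If $\Sigma_i$ lies over a closed set $C\subseteq U$, with geometric fibers of codimension at least $c$, then $\dim\Sigma_i-N\leq\dim C-c$.

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{ThmMain}, assuming Theorem~\ref{ThmAlg}]
Put $k=\kappa(n)$ and $A=\Z[\pi_1X]$.
Choose a normal subgroup $\Z^n$ of finite index.
Then $A$ is finite over the conjugation-invariants of $\Z[\Z^n]$, a finitely generated central subring of dimension $n+1<2k$; see the proof of \cite[Proposition 2.2]{Khan}.
In a commutative quotient with trivial involution, each group element satisfies $g^2=\pm1$.
Such a quotient is finite over $\Z$, so has dimension at most $1<k$.
Hence Theorem~\ref{ThmAlg} applies to $A$.

The hypothesis on $X$ passes to every $X_r$.
So, by downward induction, we may assume $X_1\homeo Y_1$.
Then $X$ and $Y$ are reductions of $X_1$ along hyperbolic vectors $e_0$ and $x$ of
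\[
M=K(X_1)=K(X')\perp H^{k+1}.
\]
Form the graph on the hyperbolic vectors in which $u,u'$ are adjacent if $\lambda(u,u')=1$.
All the $e_i$ and $f_i$ lie in one component, since $e_i$ is adjacent to $f_i$ and to $f_i+f_j$ for $j\neq i$.
Each generator of $EU(M)$ fixes one of these vertices, so preserves that component.
By Theorem~\ref{ThmAlg}, there is a path from $e_0$ to $x$.
Lemma~\ref{LemSurgery}, applied along the path, gives $X\homeo Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmAlg}]
Let $x$ be a hyperbolic vector; we show $x\sim e_0$.
By noetherian induction, assume the theorem for the quotient of $A$ by every nonzero invariant ideal.
Modulo any one such ideal, we may therefore move $x$ to any hyperbolic vector we like.
If the nilpotent radical of $A$ is nonzero, make $x\equiv e_1$ modulo it.
Then $a_1$ is a unit, and Lemma~\ref{LemOrbit} applies.
So assume $A$ is semiprime.

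Suppose $A$ is finite, hence a product of matrix rings over fields.
Choose $x$ in its orbit so that $\ka=\sum a_iA$ is maximal.
By column operations, arrange that $a_iA=\ka$ for every $i$.
The move $(a_i,a_j)\mapsto(a_i-b_j,a_j+b_i)$ fixes a third entry, so maximality gives $b_j\in\ka$ for all $j$.
The moves $\sigma_{e_0,c,w}$ with $w\in V$ similarly give $\lambda(v,V)\subseteq\ka$.
Hence $\ka=A$, and $x\sim e_0$.

Now suppose $A$ is infinite.
Let $Z$ be its center and $R\subseteq Z$ the fixed ring of the involution.
Both are reduced and finitely generated, of dimension at most $d$, and $A$ is finite over both.
Choose a minimal prime $\kp$ of $R$ that is not maximal.
Then $A_\kp$ is semisimple, and its center is either the field $R_\kp$ or a quadratic \'etale extension of it.
So there is $s\in R\setminus\kp$ such that:
\begin{enumerate}
\item[(i)] $A_s$ is an Azumaya algebra of constant degree $m$ over $Z_s$, free as a module;
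\item[(ii)] either $Z_s=R_s$, or $Z_s=R_s\oplus R_s\theta$ with $\theta\in Z$ and $\delta:=\theta-\ol\theta$ invertible in $Z_s$.
\end{enumerate}
Put $U=\spec R_s$.
In each use of Lemma~\ref{LemGP} below, $N$ and $\Delta$ are bounded in terms of $k$, $m$, and the number of generators of the $R$-module $A$.
These bounds do not depend on $x$ or $s$.
Only finitely many maximal ideals of $R$ have index below a given bound.
So, replacing $s$ by a multiple, we may assume that the residue fields of $U$ are large enough for all these uses.

\begin{lem}\label{LemHalf}
Let $C\subseteq U$ be closed.
A hyperbolic vector can be moved, fixing its row $b$ and its class modulo $s^2M$, so that the locus in $C$ where $a$ is not unimodular has dimension at most $\dim C-mk$.
The same holds with $a$ and $b$ exchanged.
\end{lem}

\begin{lem}\label{LemRow}
Suppose $m\geq2$ or $k>\dim U$.
A unimodular row $a\in A^{k+1}$ with $a_1\equiv1\pmod{sA}$ can be carried by elementary column operations to a row with $a_0=1$.
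\end{lem}

\begin{lem}\label{LemUnitary}
Suppose $m=1$, $Z_s\neq R_s$, and $sA\subseteq R+R\theta$.
Every hyperbolic vector $x\equiv e_1+\theta e_2\pmod{s^2M}$ satisfies $x\sim e_0$.
\end{lem}

If $m=1$ and $Z_s\neq R_s$, replace $s$ by a power so that $sA\subseteq R+R\theta$.
The ideal $s^2A$ is nonzero, so the inductive hypothesis and Lemma~\ref{LemUnitary} give $x\sim e_0$.

Otherwise, either $m\geq2$, or $A_s$ is commutative with trivial involution and so $k>\dim U$ by hypothesis.
In both cases $mk>\dim U$.
By induction make $x\equiv e_1\pmod{s^2M}$.
Lemma~\ref{LemHalf} makes $a$ unimodular over $U$, hence over $A$.
Lemmas~\ref{LemRow} and~\ref{LemOrbit} finish the proof.
\end{proof}

\subsection{Remaining lemmas and proofs}

The gain of a factor $m$ is familiar from Vaserstein's formula for the stable rank of a matrix ring \cite{Vaserstein}.
Below, variable elements of $A$ are written as linear combinations of fixed module generators.
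The coefficients are the variables of Lemma~\ref{LemGP}, and the bad sets are cut out by minors.

\begin{proof}[Proof of Lemma~\ref{LemHalf}]
Choose $y\in V$ so that the row $(a,b,c)$ is unimodular, where $c=\lambda(v,y)$, and choose $\nu\in\mu(y)$.
Given $r\in A^{k+1}$, apply $\sigma_{e_i,\,\ol r_i\nu r_i,\,-\ol r_iy}$ for $i=0,\dots,k$, and then a shear.
This fixes $b$ and replaces $a$ by
\[
a'=a+cr+b\bigl(\beta(r)+\gamma-\gamma^*\bigr),
\]
where the matrix $\beta(r)$ is quadratic in $r$ over $R$.

Over a geometric point $R_s\to K$, the algebra becomes $M_m(K)$, or a product of two copies exchanged by the involution.
In each factor, rows become $m\x l$ matrices, with $l=m(k+1)$.
The row $a'$ is not unimodular exactly when $\xi a'=0$ for some $[\xi]\in\mathbf P^{m-1}$ in some factor.

Fix $\xi$.
Up to right multiplication by a fixed invertible matrix, $\gamma-\gamma^*$ ranges over all alternating, all symmetric, or all $l\x l$ matrices, according to the type of the involution.
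So if $\xi b\neq0$, then for each $r$ the equation $\xi a'=0$ imposes at least $l-1$ independent conditions on $\gamma$.
If $\xi b=0$ and $\xi c\neq0$, it imposes $l$ conditions on $r$.
If $\xi b=0$ and $\xi c=0$, it has no solution.
Letting $\xi$ vary, the bad parameters have codimension at least $(l-1)-(m-1)=mk$.
Apply Lemma~\ref{LemGP}, with $I=s^2R$, to the part of the bad set lying over $C$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemRow}]
Replace $a'=(a_1,\dots,a_k)$ by $a'+a_0r$, with $r\in sA^k$.
Over a geometric point of $\spec Z_s$, this is an $m\x mk$ matrix.
Since $a$ is unimodular, being annihilated by a given $t$-dimensional space of row vectors is either impossible or imposes $tmk$ conditions on $r$.
So corank at least $t$ occurs in codimension at least $t(mk-m+t)$.
Apply Lemma~\ref{LemGP} over $Z$, with $t=1,2$, and put
\[
Q:=A/(a_1A+\dots+a_kA).
\]
This right module is generated by the class of $a_0$, and it suffices to move that class to the class of $1$.
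If $m=1$, then $Q=0$.
If $m\geq2$, the two codimensions are at least $2k-1\geq d$ and $4k>d$.
So $Q$ is finite, supported at maximal ideals $\km_1,\dots,\km_p$ of $Z$ not containing $s$, and each $Q/Q\km_i$ is simple.

By column operations on $a'$, lifted from the finite semisimple ring $\prod A/\km_iA$, arrange that $Q_1:=A/a_kA$ also has simple fiber at every $\km_i$.
Let $\kj\subseteq Z$ be the annihilator of $Q_1$, so that $\kj A\subseteq a_kA$.
Let $Z'$ be the semilocalization of $Z/\kj$ at $\km_1,\dots,\km_p$.
After a faithfully flat \'etale extension splitting $A\otimes_ZZ'$, the module $Q_1\otimes_ZZ'$ corresponds under Morita equivalence to a faithful, locally cyclic module, which is invertible.
By descent and semilocality,
\[
Q_1\otimes_ZZ'\cong(Z')^m\qquad\text{and}\qquad A\otimes_ZZ'\cong M_m(Z').
\]
Thus $Q$ consists of the rows of length $m$ over a finite quotient of $Z'$.
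Its generators are the unimodular rows, and $E_m(Z')$ is transitive on them.

An elementary matrix in $E_m(Z')$ has the form $1+\xi\eta$ with $\eta\xi=0$: take $\xi=zE_{ii}$ and $\eta=E_{ij}$.
Any element of $Z$ outside the $\km_i$ has a power acting as the identity on $Q$.
Clearing denominators with such a power, we may take $\xi,\eta\in A$, with $\eta\xi\in\kj A$, without changing their action on $Q$.
Modulo $\kj A$ we have
\[
\begin{pmatrix}1&\xi\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\\eta&1\end{pmatrix}
\begin{pmatrix}1&-\xi\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-\eta&1\end{pmatrix}
\equiv\begin{pmatrix}1+\xi\eta&0\\0&1\end{pmatrix}.
\]
Apply the left side to $(a_0,a_1)$.
The errors lie in $a_kA$, and $k\geq2$, so column operations remove them.
This replaces $a_0$ by $a_0(1+\xi\eta)$ and fixes $a'$.
A sequence of such moves carries the class of $a_0$ to that of $1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemUnitary}]
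First, we make the row $z=(a,b)$ unimodular.
By Lemma~\ref{LemHalf}, we may assume $b$ is unimodular off a closed set $C\subseteq U$ of dimension at most $d-k$.
Then apply the lemma to $a$ and $C$, and note that $d-2k<0$.

Second, we arrange that the $R$-module
\[
J:=\sum_{i=0}^kRa_i+\sum_{i=1}^kR\,\delta b_i
\]
satisfies $J_s=A_s$.
Put $l=2k+2$.
Over a geometric point $R_s\to K$, the ring becomes $K\x K$.
The row $z$ becomes a pair $(w,\phi)$ of a nonzero vector and a nonzero covector of $K^l$, with $\lambda(z,z)=\phi(w)$.
The shears become two opposite block unipotent groups, which generate $SL_l$.
The orbit of $z$ is an open subset of a level set of $\lambda(z,z)$, of dimension $2l-1$.

The bad rows are those for which the $l-1$ generators of $J$ fail to span $K^2$.
They form an irreducible variety of dimension $l+2$.
The function $\lambda(z,z)$ is not constant on it, since it contains every $a_0e_0+b_0f_0$.
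So it meets the orbit in dimension at most $l+1$.
Hence the $g\in SL_l$ with $gz$ bad have codimension at least $l-2=2k$.

A product of $l^2$ pairs of opposite shears gives a dominant map from an affine space to $SL_l$, flat on a dense open set.
Multiply together $2k$ independent copies of this map.
The result is flat wherever one factor is flat, hence off a closed set of codimension at least $2k$.
So the bad parameters have codimension at least $2k>d$.
Lemma~\ref{LemGP}, with $I=s^2R$, gives $J_s=A_s$.

Third, we construct a convenient dual of $x$.
Put $B=R+R\theta$, a subring containing $\delta$.
We still have $x\equiv e_1+\theta e_2\pmod{s^2M}$, and $s^2A\subseteq sB$.
So $J\subseteq B$ and $J+sB=B$.
As $B/J$ is killed by a power of $s$, it follows that $J=B\ni1$.
Consider the $R$-module of isotropic vectors
\[
W:=\sum_{i=1}^k(R\,\delta e_i+Rf_i).
\]
We have shown that $\lambda(x,y)=1$ for some $y=tf_0+w$ with $t\in R$ and $w\in W$.
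The coordinate row of $w$ is unimodular modulo $s$.

For $w'\in sW$, the transvection $\sigma_{e_0,0,w'}$ changes the component $w$ of $y$ to $w+tw'$.
Over a geometric point of $U$, the vanishing of $w+tw'$ is impossible if $t=0$, and otherwise has codimension $2k>d$.
By Lemma~\ref{LemGP}, we can make $w+tw'$ a hyperbolic vector of the last $k$ planes.
It has an isotropic dual there.
So Lemma~\ref{LemOrbit} gives $y\sim e_0$, and then $x\sim e_0$.
\end{proof}

\section{Manifolds that do not cancel}\label{SecExamples}

Let $o$ be $12$ or $40$, let $\zeta=e^{2\pi i/o}$, and let $\cO=\Z[\zeta]$.
This is a principal ideal domain in which $1-\zeta$ and $\zeta-\ol\zeta$ are units.
Put
\[
G:=\Z^n\x\langle c\mid c^o\rangle,
\]
and let $t_1,\dots,t_n$ be a basis of $\Z^n$.
In this section $\pi$ is either $G$ or an index-two extension of $G$ by an element inverting it.
The orientation character $\omega$ is trivial on $G$.
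With $\Phi_o$ the cyclotomic polynomial, define rings with involution
\[
A:=\Z[\pi^\omega],\qquad D:=A/(\Phi_o(c)),\qquad B:=\cO[\Z^n]\subseteq D.
\]

\begin{lem}\label{LemHandle}
Let $V_1$ be any quadratic $A$-module with a finite basis.
There is a compact connected smooth 4-manifold $W$, with $(\pi_1,w_1)=(\pi,\omega)$ and spin universal cover, such that $\pi_2W=V_0\perp V_1$ and both forms on $V_0$ vanish over $D$.
\end{lem}

\begin{proof}
Start with a handlebody with handles of index at most two, realizing $(\pi,\omega)$ and framed so that $w_2=0$.
Its $\pi_2$ is the kernel $V_0$ of the cellular boundary $C_2\to C_1$.

The element $c$ acts trivially on $H_*(\langle c\rangle;D)$, while $c-1$ is a unit of $D$.
So this homology vanishes, and hence $H_*(\pi;D)=0$.
Extend $C_*$ to a free resolution of $\Z$.
After tensoring with $D$ it is split exact.
Since $V_0=\operatorname{Cok}(C_4\to C_3)$, the module $D\otimes_AV_0$ is a direct summand of $D\otimes_AC_2$.
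Being projective, it carries a sesquilinear form $\psi$ with $\lambda=\psi+\psi^*$ and $\mu(x)=\psi(x,x)$.
Extend $\psi$ to $D\otimes_AC_2$ and lift it to $C_2$.

Now use Wall's realization construction \cite[5.8]{Wall}.
Change the framed attaching link of the 2-handles by a regular homotopy whose trace has the intersection and self-intersection numbers given by $-\psi$.
This is possible because crossing changes can be made with either sign along any element of $\pi$.
The chain complex is unchanged, and the forms on $V_0$ change by the restriction of $-\psi$.
So they now vanish over $D$.
Finally, add trivially attached 2-handles, and impose the forms of $V_1$ on them in the same way.
\end{proof}

Given a hyperbolic vector $x\in\pi_2W\perp H^{k+1}$, let $X=W_k$ and let $Y$ be a reduction of $W_{k+1}$ along $x$.
By Lemma~\ref{LemSurgery}, $X_1\homeo Y_1$ and $\pi_2Y=x^\perp/Ax$.
To prove Theorem~\ref{ThmSharp}, we choose $V_1$ and $x$, with $k=\kappa(n)-1$, so that $x^\perp/Ax$ contains no copy of $H^k$.

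\subsection{Positive even rank}

The model here is the stably free module of vector fields on an even-dimensional sphere \cite{Swan}.

\begin{proof}[Proof of Theorem~\ref{ThmSharp} for $n=2k\geq2$]
Take $o=12$, $\pi=G\rtimes\{\pm1\}$, and $\omega$ trivial.
For $\varphi$ in the torus $T^n$, define $\rho_\varphi\colon\pi\to O(2)$ as follows.
It sends $c$ to rotation by $2\pi/12$, each $t_i$ to rotation by $\varphi_i$, and $-1$ to a fixed reflection.
These representations factor through $D$.

The image of $\R[\pi]$ in $C(T^n,M_2(\R))$ contains the constant matrices, hence the scalars $\cos\varphi_i$ and $\sin\varphi_i$.
So the image of $\Q[\pi]$ is dense.
Let $h\colon T^n\to S^{2k}$ have degree one, and consider the $2\x(2k+2)$ matrix with rows $(1,0)$ and $(0,h(\varphi))$.
Approximating it and clearing denominators, we get $a\in A^{k+1}$ such that $\rho_\varphi(a)$ always has rank two.
The quotient of the trivial bundle $\R^{2k+2}$ by its row space is $h^*TS^{2k}$.

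Let $V_1$ have basis $v,v'$, with
\[
\mu(v)=\sum_i a_i\ol a_i,\qquad\lambda(v,v')=1,\qquad\mu(v')=N.
\]
For a large integer $N$, this form is positive definite at every $\rho_\varphi$.
The vector
\[
x=v+\sum_i a_i(e_i-f_i)
\]
is hyperbolic.
At $\rho_\varphi$, the form $\pi_2W\perp H^{k+1}$ is the orthogonal sum of a positive semidefinite space and the negative definite space $\R^{2k+2}$ given by the $e_i-f_i$.

Suppose $y\in x^\perp$ has $\lambda(y,y)=-2$.
For row vectors $\xi,\eta\in\R^2$ with $\xi\neq0$, the vector $\xi\otimes y+\eta\otimes x$ has negative square.
So its projection to $\R^{2k+2}$ is nonzero.
Fixing $\xi$, we obtain a nowhere zero section of $h^*TS^{2k}$.
This is impossible, since that bundle has Euler number $2$.
Thus $x^\perp/Ax$ does not contain even one hyperbolic plane.
\end{proof}

\subsection{Odd rank and rank zero}

Now take
\[
\pi=\langle G,j\mid j^2=c^{o/2},\ jgj^{-1}=g^{-1}\text{ for }g\in G\rangle,\qquad\omega(j)=-1.
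\]
Then $D=B\oplus Bj$, with
\[
j^2=-1,\qquad jb=\ol bj,\qquad\ol{b+b'j}=\ol b+b'j.
\]
A $D$-module is thus a $B$-module with a semilinear map $j$ of square $-1$.
Since $\zeta-\ol\zeta$ is a unit, $B$ is \'etale over its fixed ring $R$, and $D$ is an Azumaya $R$-algebra.
Likewise $D_0:=\cO\oplus\cO j$ is a maximal order in a totally definite quaternion algebra over $\Q(\zeta+\ol\zeta)$.

Let $F$ be a nonsingular quadratic $D$-module, finitely generated and projective.
Since $\Lambda\subseteq B$, we may define $q(x)\in B$ to be $\zeta^{o/4}$ times the coefficient of $j$ in $\mu(x)$.
Then $q$ is a nonsingular quadratic form over $B$, with
\[
q(bx)=b^2q(x),\qquad q(jx)=\ol{q(x)}.
\]
So $j$ acts semilinearly on the Clifford algebra $\mathrm{Cl}(F,q)$.

\begin{defn}
A \textbf{spinor module} for $F$ is a graded $\mathrm{Cl}(F,q)$-module $S=S^0\oplus S^1$, finitely generated and projective over $B$, such that $\mathrm{Cl}(F,q)\cong\operatorname{End}_B(S)$.
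It comes with a semilinear, degree-preserving map $j$ satisfying $j(x\cdot s)=jx\cdot js$ and $j^2=(-1)^{\deg}$.
In particular, $S^1$ is a $D$-module.
\end{defn}

Write a hyperbolic form over $D$ as $L\oplus L'$, the spans of the $e_i$ and of the $f_i$.
It has the spinor module $\Ext L$, with exterior powers taken over $B$.
Here $L$ acts by multiplication, $L'$ acts by contraction, and $j$ acts diagonally.

If $x$ is a hyperbolic vector and $U=Dx$, then
\[
S_x:=\Ext L\,/\,U\cdot\Ext L
\]
is a spinor module for $x^\perp/U$.
Indeed, $x^\perp$ anticommutes with $U$, so acts on the quotient.
Splitting off a hyperbolic plane containing $x$ shows that $S_x$ is projective, of one quarter the rank.

\begin{lem}\label{LemFree}
The odd part of every spinor module for $H^k$ is a free $D$-module.
\end{lem}

\begin{proof}
Up to sign, $j$ permutes the monomials in the $B$-basis $e_i,je_i$ of $L$, and it fixes none of odd degree.
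So the odd part of $\Ext L$ is $P\oplus jP$, with $P$ free over $B$.

Let $S$ be another spinor module.
By Morita theory, the Clifford-linear maps $\Ext L\to S$ form an invertible graded $B$-module.
Since $B$ is factorial, it is generated by a homogeneous isomorphism $\phi$.
Then $j\phi j^{-1}=u\phi$ for a unit $u$ with $u\ol u=(-1)^{\deg\phi}$.
Evaluating at $t_1=\dots=t_n=1$ in $\C$ shows that $\phi$ is even.
Hence $S^1=\phi P\oplus j\phi P$ is free.
\end{proof}

We detect nonfree modules by a class group invariant.
Write $G_0$ for the Grothendieck group of finitely generated modules.

\begin{lem}\label{LemEps}
Let $o=12$, and let $\km=(\sqrt3,t_1-1,\dots,t_n-1)\subset B$, so that $B/\km=\F_9$.
There is a homomorphism $\epsilon\colon G_0(D)\to\Z/2$ that vanishes on $D$ and is nonzero on any $D$-module isomorphic to $B/\km$ over $B$.
\end{lem}

\begin{proof}
By the theorem of Eichler and Swan \cite[35.14]{Reiner}, $G_0(D_0)/\Z[D_0]$ is the narrow class group of $\Q(\sqrt3)$.
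The simple module over a prime corresponds to the class of that prime.
This group is $\Z/2$, generated by $(\sqrt3)$, since the class number is one, all units have norm $1$, and $\sqrt3$ has norm $-3$.
Let $\epsilon_0\colon G_0(D_0)\to\Z/2$ be the quotient map.
It vanishes on modules induced from $\cO$, because $G_0(\cO)$ is generated by $[\cO]$.

The involution of $\spec B$ extends to $(\mathbf P^1_\cO)^n$.
Consider coherent sheaves there with a semilinear $j$ of square $-1$.
Their cohomology groups are finitely generated $D_0$-modules, so their Euler characteristics $\chi$ lie in $G_0(D_0)$.
By localization, $G_0(D)$ is the Grothendieck group of these sheaves modulo those supported off $\spec B$.

Any sheaf of the latter kind has a finite filtration whose quotients are each supported on one divisor $\{t_i=0\}\sqcup\{t_i=\infty\}$.
The involution exchanges the two disjoint pieces.
So the cohomology of each quotient is induced from $\cO$.
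Therefore $\epsilon=\epsilon_0\circ\chi$ is well defined on $G_0(D)$.
Its two stated values are read off from the trivial extension of $D$ and from a skyscraper sheaf.
\end{proof}

\begin{lem}\label{LemOdd}
Let $o=12$ and $n=2k-1\geq1$.
There is a hyperbolic vector $x\in H^{k+1}$, over $D$, with $\epsilon(S_x^1)\neq0$.
\end{lem}

\begin{proof}
Put $d=2k=\dim R$ and $\kp=\km\cap R$.
Then $\kp B=\km$ and $D/\kp D\cong M_2(\F_3)$.
Let $\ka\supset\kp D$ be a maximal right ideal.
Completion at $\kp$ splits $D$, and $\ka$ then corresponds to $\widehat R\oplus\kp\widehat R$ under Morita equivalence.
Since $R$ is regular, $\ka/\kp\ka$ has length $d+1$, whereas $(D/\kp D)^{k+1}$ has length $d+2$.

First, $\ka$ is generated by the entries of a row $a\in D^{k+1}$.
To see this, take a finite set of maximal ideals $\kn$ of $R$, consisting of $\kp$ and those whose residue fields are too small for Lemma~\ref{LemGP}.
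Choose a row in $\ka$ generating each $\ka/\kn\ka$.
Perturb it by a row with entries in $ID$, where $I=\prod\kn^2$.
The $2\x(d+2)$ matrices of rank less than two have codimension $d+1$.
So Lemma~\ref{LemGP} makes $a$ unimodular away from the chosen ideals, and then it generates $\ka$.

Second, by the comparison of lengths, some relation $\sum a_is_i=0$ is nonzero modulo $\kp$.
The proper left ideal $\ol\ka/\kp D$ of a simple ring contains no nonzero right ideal.
So, after multiplying the relation on the right, some $s_i$ lies outside $\ol\ka$.
Put $b_i=\ol s_i$ and
\[
x=x_L+x_{L'},\qquad x_L=\sum_i a_ie_i,\qquad x_{L'}=\sum_i b_if_i.
\]
Then $(a,b)$ is unimodular and $\lambda(x_L,x_{L'})=0$.
Hence $x$ is hyperbolic.

Third, we examine the cokernel $N=L/Dx_L$ of the projection $U=Dx\to L$.
The $B$-dual of this projection has cokernel $B/\km$, because $\sum a_iD=\ka$.
So the projection is split injective away from $\km$.
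At $\km$, by uniqueness of minimal presentations, there are bases $u_1,u_2$ of $U$ and $l_0,\dots,l_{d+1}$ of $L$ in which it reads
\[
u_1\longmapsto l_0,\qquad u_2\longmapsto c_1l_1+\dots+c_dl_d,
\]
where $c_1,\dots,c_d$ is a regular system of parameters.
Thus $\Ext^{d+1}N\cong B/\km$.

For odd $p<d$, consider the Koszul complex with divided powers
\[
0\to\Gamma^pU\to\Gamma^{p-1}U\otimes_BL\to\dots\to U\otimes_B\Ext^{p-1}L\to\Ext^pL.
\]
It resolves $\Ext^pN$, and $\Ext^pN$ is torsion-free over $B$.
This is clear away from $\km$.
At $\km$, the complex is homotopy equivalent to the sum of two initial segments $\Ext^0\to\dots\to\Ext^{p'}$, for $p'=p,p-1$, of the Koszul complex of $c_1,\dots,c_d$.
Since $p'<d$, each segment is a resolution whose cokernel embeds in the next free module.
The terms of the displayed complex are $D$-free, by the monomial argument of Lemma~\ref{LemFree}.
Hence $\epsilon(\Ext^pN)=0$ for odd $p<d$.

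Last, filter both parts of $S_x$ by increasing exterior degree.
The graded piece of degree $p$ is a quotient of $\Ext^pN$.
The kernel is torsion, since $S_x$ and $\Ext N$ both have rank $2^d$.
So for odd $p<d$ the piece equals $\Ext^pN$.
The only other odd piece is the quotient of $\Ext^{d+1}N$ by the contractions of $\Ext^{d+2}L$ with elements of $Dx_{L'}$.
These elements are orthogonal to $Dx_L$, whose localization contains $l_0$.
So the contractions are multiples of $l_0$, and already vanish in $\Ext^{d+1}N$.
The last piece is therefore $B/\km$, and $\epsilon(S_x^1)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmSharp} for odd $n$ and for $n=0$]
Put $k=\kappa(n)-1$.
We first find a hyperbolic vector $x'\in H^{k+1}$, over $D$, such that $S_{x'}^1$ is not free.
For odd $n$, use Lemma~\ref{LemOdd}.

For $n=0$ we have $k=1$, and we take $o=40$.
A maximal order in a totally definite quaternion algebra over a field of degree greater than $6$ has a stably free, nonfree module $P$ of rank one \cite{HM,SV}.
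Our field has degree $8$.
Stably free $D$-modules of rank two are free, so $P\cong L/Dx'$ for a unimodular $x'\in L=D^2$.
Then $S_{x'}=\Ext P$ and $S_{x'}^1=P$.

In both cases, Lemma~\ref{LemFree} shows that $F=(x')^\perp/Dx'$ is not isometric to $H^k$.
Lift $x'$ and a dual of it to vectors $z,w\in H^{k+1}$ over $A$.
Let $V_1$ have basis $v,v'$, with
\[
\mu(v)=-\mu(z),\qquad\lambda(v,v')=1-\lambda(z,w),\qquad\mu(v')=0.
\]
Then $x=v+z$ is hyperbolic, with dual $v'+w$.
The forms on $\pi_2W=V_0\perp V_1$ vanish over $D$.
So projection and reduction define a map $x^\perp/Ax\to F$ compatible with the forms.
A copy of $H^k$ in its source would give an orthogonal summand $H^k$ of $F$.
Its complement would be projective of rank zero, so $F\cong H^k$, a contradiction.
\end{proof}

\subsection{Stabilizing both manifolds}

We use definite forms that are only stably extended from $\Z$.
Hambleton and Teichner \cite{HT} found such a form over $\Z[\Z]$.

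Let $\Omega_n=\C[\Z^n]$, regarded as a $*$-algebra of functions on $T^n$.
For odd $n$, let
\[
\deg\colon K^{-1}(T^n)\longrightarrow\Z
\]
be the Chern character evaluated on $[T^n]$.
It is onto, and it vanishes on maps $T^n\to GL_k(\C)$ when $2k<n$.

\begin{lem}\label{LemParity}
Let $n\geq5$ be odd, and let $h$ be an isometry of the hermitian form $\operatorname{diag}(1_p,-1_q)$ over $\Omega_n$.
Its lower diagonal block $h_-\colon T^n\to GL_q(\C)$ has even degree.
\end{lem}

\begin{proof}
A nonsingular hermitian form $F$ over $\Omega_n$ gives a bundle on $T^n$, which splits into definite parts $F_+\oplus F_-$.
Two lagrangians are the graphs of unitary maps $u,u'\colon F_+\to F_-$.
If they are complementary, then $u^{-1}u'$ has no eigenvalue $1$ and is null-homotopic.
So $[u^{-1}u']$ defines a homomorphism on the Witt group of formations,
\[
\tau\colon L_1(\Omega_n)\longrightarrow K^{-1}(T^n).
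\]

We claim that $\deg\circ\,\tau$ is divisible by $2^{(n-1)/2}$ for every odd $n$.
Since $\widetilde K_0(\Omega_n)=0$, Ranicki's splitting theorem \cite{Ranicki1,Ranicki2} gives
\[
L_i(\Omega_n)\cong L_i(\Omega_{n-1})\oplus L_{i-1}(\Omega_{n-1}),
\]
where the second summand is embedded by product with the symmetric signature of the circle.
Apply this twice, and multiply skew-hermitian forms by $\sqrt{-1}$.
We find that $L_1(\Omega_n)$ is generated by classes involving fewer variables, which have degree zero, and by products $\Theta\otimes\phi$.
Here $\phi\in L_1(\Omega_{n-2})$, and $\Theta$ is a nonsingular hermitian form on a free $\Omega_2$-module.
We have
\[
\tau(\Theta\otimes\phi)=([\Theta_+]-[\Theta_-])\x\tau(\phi),\qquad c_1(\Theta_+)-c_1(\Theta_-)=2c_1(\Theta_+).
\]
The claim follows by induction.

As a map to $U(p,q)$, the isometry $h$ deforms to a block diagonal map, with blocks homotopic to its diagonal blocks $h_\pm$.
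So the formation given by the graphs of $1$ and $h$ has $\tau=\pm([h_+]-[h_-])$.
Thus $4$ divides $\deg h_+-\deg h_-$.
On the other hand, $K_1(\Omega_n)$ is generated by monomials \cite{BHS}, so $\deg h_++\deg h_-=\deg h=0$.
\end{proof}

The next lemma is a rational version of Dritschel's factorization theorem \cite{Dritschel}.

\begin{lem}\label{LemSOS}
A hermitian matrix over $\Q[G]$ that is positive definite at every unitary character equals $pp^*$ for some rectangular matrix $p$ over $\Q[G]$.
\end{lem}

\begin{proof}
Matrices of the form $pp^*$ are closed under sums and positive rational multiples.
So we may write the given matrix as $1-h$, where $h$ has supremum norm less than $1$.
Since
\[
2(1-h)=(1-h)^2+(1-h^2),
\]
we may replace $h$ by $h^{2^l}$ for any $l$.
The coefficients of the powers of $h$ decay exponentially, and their number grows polynomially.
So we may assume $h=\sum c_\nu u_\nu$ with $c_\nu>0$ and $\sum c_\nu<1$, where each $u_\nu$ is a matrix unit times an element of $\pm G$.
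Now use
\[
1-h=\Bigl(1-\sum c_\nu\Bigr)+\sum\frac{c_\nu}2\Bigl((1-u_\nu)(1-u_\nu)^*+(1-u_\nu u_\nu^*)\Bigr),
\]
in which each $1-u_\nu u_\nu^*$ is a projection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmTwo}]
Take $o=12$ and $\pi=G$, and first suppose $n$ is odd.
Map $A\to D\to\Omega_n$ by $c\mapsto\zeta$.
This identifies $T^n$ with a component of the character group of $G$ that is disjoint from its conjugate.
By Stone--Weierstrass, for large $r$ there is an $r\x r$ matrix $a$ over $\Q[G]$ that is invertible at every character and has degree one on $T^n$.
Scale $a$ so that $aa^*-1$ is positive definite, apply Lemma~\ref{LemSOS}, and clear denominators.
Since a positive integer is a sum of ones, we obtain matrices over $A$ with
\[
aa^*=pp^*,\qquad p=\begin{pmatrix}1_r&p'\end{pmatrix}.
\]

Let $E$ be an orthogonal sum of $E_8$ lattices, one for each column of $p$, and let $u_\nu$ be a root in the $\nu$th copy.
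Take $W$ from Lemma~\ref{LemHandle}, with $V_1=0$.
Let $X$ be the connected sum of $W$ with the closed simply connected manifold with form $E$ \cite{FQ}.
The vectors
\[
x_i=\sum_\nu p_{i\nu}u_\nu+\sum_{l=1}^ra_{il}(e_l-f_l)\qquad(1\leq i\leq r)
\]
form a frame in $\pi_2X_r$; duals of $u_1,\dots,u_r$ in their lattices are duals for it.
Let $Y$ be a reduction along this frame, so that $X_r\homeo Y_r$.

Over $\Omega_n$, complete the $x_i$ to hyperbolic pairs $(x_i,y_i)$ spanning a copy of $H^r$ in $E\perp H^r$.
Let $F$ be its orthogonal complement.
The form on $V_0$ vanishes over $\Omega_n$, so there is a map $\pi_2Y_k\to F\perp H^k$ compatible with the forms.
If $X_k\homeo Y_k$, then $\pi_2Y_k$ contains vectors with the integral Gram matrix of $\pm E\perp H^k$.
Comparing ranks and signatures, we get an isometry
\[
E\perp H^k\cong F\perp H^k\qquad\text{over }\Omega_n.
\]
Extend it to an isometry $h$ of $E\perp H^k\perp H^r$ by $e_i\mapsto x_i$ and $f_i\mapsto y_i$ on $H^r$.

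Take as negative part the span of the $k+r$ standard vectors $e-f$.
The rows of $h_-$ are the projections to it of their images.
Deform the last $r$ images $x_i-y_i$ through $x_i-ty_i$, with $t$ running from $1$ to $0$.
At each point of $T^n$, the $k+r$ vectors remain independent and span a negative semidefinite subspace.
So their projections remain independent.
At $t=0$ the matrix is block triangular, with diagonal blocks $a$ and a map $T^n\to GL_k(\C)$.
If $2k<n$, then $\deg h_-=\deg a=1$, contrary to Lemma~\ref{LemParity}.

For even $n$, use the same argument with $t_1,\dots,t_{n-1}$, and send $t_n\mapsto1$.
In that case $k<n/2$ implies $2k<n-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmClosed}]
Choose an odd $n\geq5$ with $n>2k$, and keep the notation of the preceding proof.
Apply the Davis reflection trick to $W$, using a flag triangulation of $\partial W$ \cite[Chapter 8 and \S11.1]{Davis}.
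This gives a closed orientable 4-manifold $\widehat W$, tiled by copies of $W$, with a folding retraction $\widehat W\to W$.
Its universal cover is built from copies of the universal cover of $W$ by boundary connected sums.
So that cover is spin, and its intersection form is the orthogonal sum of the forms of the tiles.
The retraction maps the stabilizer of each tile isomorphically to $\pi$.
Hence the form on $\pi_2\widehat W$ vanishes under
\[
\Z[\pi_1\widehat W]\longrightarrow A\longrightarrow\Omega_n.
\]

Replace one tile $W$ by $X$ or by $Y$, obtaining closed manifolds $\widehat X$ and $\widehat Y$.
Then $\widehat Y$ results from $\widehat X_r$ by surgery on the spheres already embedded in $X_r$.
So $\widehat X_r\homeo\widehat Y_r$, and again there is a map $\pi_2\widehat Y_k\to F\perp H^k$ compatible with the forms.
A homotopy equivalence $\widehat X_k\simeq\widehat Y_k$ would supply vectors with Gram matrix $\pm E\perp H^k$, whatever its effect on fundamental groups.
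The preceding proof shows that these do not exist.
\end{proof}

\begin{rem}
Three questions are not settled here.
For $n\geq5$, the best constant in Corollary~\ref{CorMain} is $\lceil n/2\rceil$ or $\lceil n/2\rceil+1$, and we do not know which.
The examples for Theorem~\ref{ThmSharp} are nonorientable when $n$ is odd or zero, so orientable manifolds may need fewer summands in those ranks.
Finally, those examples have boundary, and the groups in Theorem~\ref{ThmClosed} are not virtually abelian.
Closed manifolds with virtually abelian fundamental group may therefore obey a smaller bound, as closed oriented ones do for $n=0$ by \cite{HK}.
\end{rem}

\end{document}
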